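\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ob}{ob}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\CC}{\mathbb C_\infty}
\newcommand{\BB}{\mathbb B}
\newcommand{\Kb}{\overline K}
\newcommand{\Ab}{\overline A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
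\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\St}{\mathrm{St}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Qint}{\cQ_{\mathrm{int}}}
\newcommand{\Qsm}{\cQ_{<1}}

\title[Stark and split-logarithmic identities]{On Stark and split-logarithmic identities for Anderson modules over rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green and Ngo Dac showed, under two convergence hypotheses, that the unit attached to an extension of dual $t$-motives is a Stark unit and satisfies a split-logarithmic identity. We remove both hypotheses, for all Anderson $A$-modules and over every non-discrete ring of definition. We then require integrality together with convergence at all infinite places. In this setting we determine exactly which Taelman units become Stark units over a finite extension. The obstruction comes from the finitely many integral torsion points of the adjoint module. When it vanishes, the extension can be chosen purely inseparable, or else separable and unramified at all finite places. We also decide when the units of a Drinfeld $\Fq[\theta]$-module satisfy integral split-logarithmic identities, and we obtain such identities for all units of the $t$-modules attached to multiple zeta values.
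\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background} ${}$\par

Let $C$ be the Carlitz module over $\Fq[\theta]$. Carlitz's formula
\[ \sum_{a \text{ monic}} \frac1a=\log_C(1) \]
contains two statements. The exponential of the left-hand side is integral, and the left-hand side is recovered from its exponential by a convergent series. For a general Anderson module the first property defines the units of Taelman \cite{Tae10}. The second usually fails, and two substitutes are in use. The older one, due to Anderson and Thakur \cite{AT90,Tha92}, allows linear combinations of convergent logarithms; these are the split-logarithmic identities. The other is the notion of Stark unit of Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ATR17,ANT17}.

The main theorem of Green and Ngo Dac \cite[Theorem 3.5]{GND} produces both kinds of identities. Let $E'$ be the $t$-module of a uniformizable dual $t$-motive $\cM'$ of rank $r$, and let $\cM$ be the extension of $\mathbf 1$ by $\cM'$ given by a row $\mathbf f$ of polynomials. It determines an algebraic point $\mathbf v_\cM$ of $E'$. Let $(\Psi_{r+1},1)$ and $(\Upsilon_{r+1},1)$ be the last rows of a rigid analytic trivialization of $\cM$ and of its inverse. If $\delta_0$ is Anderson's map to the Lie algebra, then by \cite[Theorem 3.8]{GND}
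\begin{equation}\label{eq:GND}
\Exp_{E'}\big(\delta_0(\mathbf f^\top-\Upsilon_{r+1}^\top)\big)=\mathbf v_\cM .
\end{equation}
Their theorem says that $\delta_0(\mathbf f^\top-\Upsilon_{r+1}^\top)$ is a Stark unit if the Frobenius twists of $\Psi_{r+1}$ tend to $0$. It also gives a split-logarithmic identity if, in addition, $\mathbf f$ decomposes into pieces lying in the domain of convergence of $\Log_{E'}$. Here the coefficients are arbitrary algebraic elements, and only one infinite place is considered.

Class formulas use stronger notions: the coefficients lie in a ring of integers, and all infinite places are treated together. There the Stark units have finite index in the units, equal to the order of Taelman's class module. This was proved for Drinfeld modules in \cite{ATR17,ANT17} and in higher dimension in \cite{ANT20,ANT22}. The most general framework is the recent one of Caruso, Gazda and Lucas \cite{CGL26}. For tensor powers of $C$, Gazda \cite[Corollary 1.3]{Gaz26}, extending \cite{GM22}, showed that the units modulo periods are generated by convergent polylogarithms when the genus is small enough. To our knowledge, the integral form of the question treated in \cite{GND} has not been answered: which units become Stark units over a larger ring of integers?

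\subsection{Statement of the main result} ${}$\par

Let $K$ be a global function field with constant field $\Fq$, let $\infty$ be a place of $K$, and let $A$ be the ring of functions regular away from $\infty$. We fix $\theta\in A\setminus\Fq$. Let $\Kb$ be the algebraic closure of $K$ in $\CC$ and $\Ab$ the integral closure of $A$ in $\Kb$. A finite extension $M$ of $K$ has ring of integers $O_M$, and $M_\infty=M\otimes_KK_\infty$.

Let $E$ be an Anderson $A$-module of dimension $d$ over a ring $R$ with $A\subset R\subset\Kb$. We do not assume that $E$ is abelian or uniformizable. Write $\partial_a$ for the constant term of $E_a$. If $\Exp_E=\sum Q_i\tau^i$, put $\Exp_{\widetilde E}=\sum Q_iz^i\tau^i$, where $\tau$ fixes the variable $z$.

\begin{definition}\label{def:units}
Let $\BB=\CC$, or let $\BB=M_\infty$ with $R\subset M$. A vector $u\in\BB^d$ is called
\begin{enumerate}
\item a \emph{unit over $R$} if $\Exp_E(u)\in R^d$;
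\item a \emph{Stark unit over $R$} if $u=x|_{z=1}$ for a series $x=\sum x_kz^k$ such that $x_k\to0$ in $\BB^d$ and $\Exp_{\widetilde E}(x)\in R[z]^d$;
\item \emph{split over $R$} if $u$ is a finite sum $\sum\partial_{a_i}\Log_E(v_i)$, where $a_i\in A$, $v_i\in R^d$ and each series $\Log_E(v_i)$ converges in $\BB^d$.
\end{enumerate}
\end{definition}

The setting of \cite{GND} is $\BB=\CC$ and $R=\Kb$. At one place the answer is as follows.

\begin{theorem}[Theorem \ref{thm:one}]\label{thm:introone}
Suppose that $R$ is not discrete in $\CC$. A unit $u\in\CC^d$ over $R$ is a Stark unit over $R$ if and only if it is split over $R$, if and only if its coordinates lie in the closure of $R$. The last condition is automatic for $R=\Kb$ and for $R=\Ab$.
\end{theorem}

So both hypotheses of \cite[Theorem 3.5]{GND} can be deleted, and the identities can be made integral whenever the data are integral. The proof is a short approximation argument. For $R=\Kb$ it reduces to taking a division point, as Papanikolas does for the Carlitz module in \cite[Lemma 6.4.1]{Pap08}.

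Most of our work concerns $R=O_M$ and $\BB=M_\infty$, where approximation is impossible. Let $E$ be defined over $O_L$ and let $M/L$ be finite. We write $U(E/O_M)$ and $U_\St(E/O_M)$ for the modules of units and of Stark units, and
\[ H(E/O_M)=M_\infty^d/\big(O_M^d+\Exp_E(M_\infty^d)\big) \]
for the class module. For $E_a=\sum_kE_{a,k}\tau^k$ and a row vector $c$, put $c*E_a=\sum_k(cE_{a,k})^{(-k)}$, where $(-k)$ means taking $q^k$th roots of all entries. This is the adjoint of $E$. Its integral torsion points form the $A$-module
\[ W(E)=\{c\in\Mat_{1\times d}(\Ab):\ c*E_a=0\text{ for some nonzero }a\in A\}. \]
For $c\in W(E)$ there is a unique entire $\Fq$-linear function $e_c$ with $e_c^q-e_c=c\Exp_E$. Let $\fa_c$ be the ideal of $\Ab$ generated by the entries of $c$, embedded diagonally in $\Kb\otimes_KK_\infty$. Finally, if $M$ has genus $g_M$ and constant field $k_M$, put
\[ \mu(M)=1+\frac{2g_M}{[M:k_M(\theta)]}. \]

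\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intromain}
The module $W(E)$ is finite. There is a constant $\kappa$, depending only on $E$, with the following property. If $M/L$ is finite, $q^n\geq\kappa\mu(M)$ and $u\in U(E/O_M)$, then the following are equivalent:
\begin{enumerate}
\item[(i)] $u$ is a Stark unit over $O_{M'}$ for some finite extension $M'/M$;
\item[(ii)] the same holds with $M'/M$ separable and unramified at all finite places;
\item[(iii)] $u$ is a Stark unit over $O_M^{1/q^n}$;
\item[(iv)] $e_c(u)\in\fa_c$ for all $c\in W(E)$.
\end{enumerate}
These conditions hold for all $M$ and all $u$ if and only if $W(E)=0$. In that case every unit over $O_M^{1/q^n}$ is a Stark unit, and $H(E/O_M^{1/q^n})=0$.
\end{theorem}

For arbitrary $W(E)$ we compute both $U/U_\St$ and $H$ over $O_M^{1/q^n}$; they do not depend on $n$ in the above range. The proof has three ingredients.
\begin{enumerate}
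\item As in \cite{CGL26}, we replace $z$ by $\tau$. Stark units then come from additive maps $f:\mathbb G_a\to E$ such that $\Log_E\circ f$ converges on the closed unit disc.
\item The integral maps with this property generate a submodule of finite codimension in the dual motive of $E$. We show that it is the orthogonal complement of $W(E)$.
\item These series converge on a slightly larger disc. After taking enough $q$th roots, every element is congruent to an integer modulo that disc. Hence only the finite-dimensional quotient contributes to the obstruction, and we compute its contribution.
\end{enumerate}

\subsection{Applications of the main result} ${}$\par

For the applications we take $A=\Fq[\theta]$ and keep $\BB=M_\infty$. The split-logarithmic identities of \cite{GND} for multiple zeta values concern one special unit of each module. They hold for all units.

\begin{theorem}[Theorem \ref{thm:tri} and Corollary \ref{cor:MZV}]
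Let $E$ be the Anderson--Thakur $t$-module or the star $t$-module attached to a multiple zeta value. Then $W(E)=0$. Every unit over $A$ is split over $A$, and every unit over $O_M^{1/q^n}$ is split over that ring as soon as $q^n>(q-1)\mu(M)$.
\end{theorem}

For Drinfeld modules there is a sharp threshold.

\begin{theorem}[Theorem \ref{thm:Dr}]
Let $\phi_\theta=\theta+\alpha_1\tau+\dots+\alpha_s\tau^s$ be a Drinfeld module over $O_L$, and put
\[ \gamma(\phi)=\prod_{w\mid\infty}\Big(\min_{\alpha_i\neq0}|\theta/\alpha_i|_w^{1/(q^i-1)}\Big)^{[L_w:K_\infty]}. \]
Then $\gamma(\phi)>1$ if and only if, for every finite $M/L$, every unit over $O_M$ is split over the ring of integers of some finite extension of $M$.
\end{theorem}

We do not have such a criterion for integral split identities in arbitrary dimension. In \S\ref{sec:examples} we exhibit a unit over $A$ which is a Stark unit over no $O_M$. We also show that the linear dependence on $\mu(M)$ in the last assertion of Theorem \ref{thm:intromain} is optimal.

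\section{Anderson modules and their adjoints}

\subsection{Notation} ${}$\par

We keep the notation of the introduction and add the following.
\begin{itemize}
\item $p$: the characteristic of $K$. All algebraic extensions of $K$ lie in $\Kb$.
\item $|\cdot|$: the absolute value of $\CC$.
\item $|\cdot|_w$: the absolute value at an infinite place $w$ of $M$, extending $|\cdot|$ on $K_\infty$.
\item $\|x\|=\max_w|x|_w$: the norm of $M_\infty=\prod_{w\mid\infty}M_w$.
\item $R^\perf=\bigcup_nR^{1/q^n}$: the perfect closure of a subring $R$ of $\Kb$.
\item $x^{(k)}$: the matrix obtained from $x$ by raising all entries to the power $q^k$.
\item $\mathbf e_1,\dots,\mathbf e_d$: the standard column vectors.
\end{itemize}
The norms $\|\cdot\|$ are compatible as $M$ grows. They define a norm on $\Kb\otimes_KK_\infty$, whose restriction to $\Kb$ is invariant under $\Aut(\Kb/K)$. The norm of a matrix or of a series is the maximum of the norms of its entries or coefficients. By the product formula,
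\begin{equation}\label{eq:product}
x\in\Ab,\ \|x\|<1\quad\Longrightarrow\quad x=0.
\end{equation}

The next lemma is an elementary case of the principle that coherent cohomology in characteristic $p$ is killed by finite covers \cite{HH92}, which may be chosen separable \cite{Sin99}.

\begin{lemma}\label{lem:RR}
Let $M/K$ be finite, let $n\geq0$ and let $M'=M^{1/q^n}$.
\begin{enumerate}
\item We have $M'_\infty=O_{M'}+\{x:\|x\|\leq|\theta|^{\mu(M)/q^n}\}$.
\item Let $r_w>0$ satisfy $\prod_{w\mid\infty}r_w^{[M_w:K_\infty]}>1$. If $n$ is large, then $M'_\infty=O_{M'}+\{x:|x|_w<r_w\text{ for all }w\}$.
\item Let $x\in M^\perf$ and $\rho>1$. There is $b\in\Ab$ with $\|x-b\|\leq\rho$ such that $M(b)/M$ is separable and unramified at all finite places.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a divisor of $M$ supported at infinity, of degree greater than $2g_M-2$. By Riemann--Roch, $M_\infty=O_M+\{x:\operatorname{ord}_wx\geq-D_w\text{ for all }w\}$. For (1), take $D$ to be $\lfloor\mu(M)\rfloor$ times the polar divisor of $\theta$, and extract $q^n$th roots. For (2), the conditions $|x|_w<r_w^{q^n}$ define a divisor whose degree tends to infinity with $n$, and we conclude in the same way.

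For (3), take $k\geq1$ with $x^{q^k}\in M$. By (1), $x^{q^k}=b_0+r$ with $b_0\in O_M$ and $\|r\|\leq|\theta|^{\mu(M)}$. Let $b^{q^k}-b=b_0$. This equation is finite \'etale over $O_M$. The element $y=x-b$ satisfies $y^{q^k}-y=r-x$, so $\|y\|^{q^k}\leq\max(|\theta|^{\mu(M)},\|x\|)$. Thus $\|y\|\leq\rho$ for large $k$.
\end{proof}

\subsection{Review of Anderson modules} ${}$\par

Let $A\subset R\subset\Kb$, and let $R[\tau]$ and $R[[\tau]]$ be the twisted rings with $\tau x=x^q\tau$. An Anderson $A$-module of dimension $d$ over $R$ is an $\Fq$-algebra homomorphism $E:A\to\Mat_d(R)[\tau]$ whose constant terms satisfy $(\partial_a-a)^d=0$. Its exponential is the unique series $\Exp_E=I_d+Q_1\tau+\cdots$ with $\Exp_E\partial_a=E_a\Exp_E$ for all $a$. We write $\Log_E=\sum P_i\tau^i$ for its inverse.

If $a=\theta^{p^k}$ with $p^k\geq d$, then $\partial_a=a$. It follows that $\partial_\theta^{-n}\to0$, and that $\partial_\theta^{-1}$, $Q_i$ and $P_i$ have entries in the ring $KR$.

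Let $\BB$ be as in Definition \ref{def:units}, with norm $|\cdot|_\BB$. The series $\Exp_E$ is entire (\cite[Proposition 2.1.4]{And86}, applied to $\Fq[\theta]$). We may therefore fix $\epsilon>0$ such that $|P_i|_\BB(2\epsilon)^{q^i}\to0$, and such that $\Exp_E$ and $\Log_E$ are inverse isometries of the closed ball of radius $2\epsilon$. When $\BB=M_\infty$, one $\epsilon$ serves for all $M$.

\subsection{Stark units and Stark polynomials} ${}$\par

Let $T$ be the Banach space of series $x=\sum x_k\tau^k$ with $x_k\in\BB^d$ and $x_k\to0$, and put $x(1)=\sum x_k$. Suppose that a matrix series $Y=\sum Y_i\tau^i$ satisfies $|Y_i|_\BB\, r^{q^i}\to0$ and that $|x|_\BB\leq r$. Then the double sequence $Y_ix_k^{(i)}$ tends to $0$. Hence the coefficients of the product $Yx$ tend to $0$, and
\begin{equation}\label{eq:compose}
(Yx)(1)=Y(x(1)).
\end{equation}

We call $f\in\BB[\tau]^d$ a \emph{Stark polynomial} if the product $\Log_Ef$ lies in $T$, and we then set $\ell(f)=(\Log_Ef)(1)$. Stark polynomials form a group which is stable under $f\mapsto E_af$ and $f\mapsto f\tau$. We have
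\begin{equation}\label{eq:ell}
\ell(E_af)=\partial_a\ell(f),\qquad \ell(f\tau)=\ell(f),\qquad \Exp_E(\ell(f))=f(1).
\end{equation}
Every $f$ with $|f|_\BB\leq2\epsilon$ is a Stark polynomial. A constant $v$ is one exactly when $\Log_E(v)$ converges.

Under the substitution $\sum x_kz^k\mapsto\sum x_k\tau^k$, the map $\Exp_{\widetilde E}$ becomes left multiplication by $\Exp_E$. So \emph{the Stark units over $R$ are the values $\ell(f)$ of the Stark polynomials $f\in R[\tau]^d$}; this is the point of view of \cite{CGL26}. By \eqref{eq:ell}, split vectors are Stark units and Stark units are units.

\subsection{Review of adjoints} ${}$\par

Adjoints of additive polynomials go back to Ore; see \cite{Poo96} for their use with Drinfeld modules. Let $k\supset\Fq$ be an algebraically closed field. For $c\in\Mat_{1\times d}(k)$ and $f=\sum f_j\tau^j\in\Mat_{d\times m}(k)[\tau]$ put
\[ c*f=\sum_j(cf_j)^{(-j)}\in\Mat_{1\times m}(k). \]
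This is $\Fq$-linear in $c$, and $(c*f)*g=c*(fg)$. Since $x\tau^j=\tau^jx^{(-j)}$, there is a unique row $h$ of polynomials with
\begin{equation}\label{eq:division}
cf=c*f+(\tau-1)h.
\end{equation}

For a ring $R$ we write $\cN(R)=R[\tau]^d$, viewed as a right $R[\tau]$-module. If $R$ is perfect, the $\mathbf e_i\tau^j$ form a basis of $\cN(R)$ as a right $R$-module. The maps $f\mapsto c*f$ are exactly the $k$-linear forms $\nu$ on $\cN(k)$ with $\nu(f\tau)=\nu(f)^{1/q}$.

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item If $V$ is a finite $\Fq$-subspace of $\Mat_{1\times d}(k)$, then the map $\cN(k)\to\Hom_{\Fq}(V,k)$, $f\mapsto(c\mapsto c*f)$, is surjective.
\item Let $\cN'$ be a submodule of $\cN(k)$ with $\cN'+\cN(k)\tau=\cN(k)$. Then $V=\{c:c*\cN'=0\}$ is finite, and $\cN'=\{f:V*f=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lang's theorem, a finite-dimensional $k$-vector space with a bijective $q^{-1}$-linear operator has a basis of fixed vectors.

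(1) The image is a $k$-subspace stable under $\lambda\mapsto\lambda^{1/q}$, so it is spanned by $\Fq$-valued forms. If it were proper, it would annihilate some $c\neq0$ in $V$. But the $c*\mathbf e_i$ are the entries of $c$.

(2) The ring $k[\tau]$ is left and right Euclidean, so $\cN(k)/\cN'$ is a finite direct sum of cyclic modules. As $\tau$ acts surjectively, no summand is free. The quotient is thus finite-dimensional over $k$, and $\tau$ is bijective on it. The coordinate functions for a basis of fixed vectors have the form $f\mapsto c_i*f$. Their common kernel is $\cN'$, and the $c_i$ span $V$ over $\Fq$.
\end{proof}

\section{The main result}

\subsection{The obstruction module} ${}$\par

Let $E$ be defined over $O_L$, with $L/K$ finite, and write $W=W(E)$. For $c\in W$ we define
\[ e_c=(\tau-1)^{-1}c\Exp_E,\qquad\text{where }(\tau-1)^{-1}=-\sum_{j\geq0}\tau^j. \]
This series depends $\Fq$-linearly on $c$. Let $a\neq0$ satisfy $c*E_a=0$. By \eqref{eq:division}, $h_{c,a}=(\tau-1)^{-1}cE_a$ is a polynomial. Its coefficients have entries in $\fa_c$, and
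\begin{equation}\label{eq:ec}
e_c\,\partial_a=h_{c,a}\Exp_E.
\end{equation}
Thus $e_c$ is entire at all infinite places, and $e_c(u)\in\Kb\otimes_KK_\infty$ is defined for $u\in M_\infty^d$. Geometrically, $e_c$ lifts $\Exp_E$ to the Artin--Schreier cover $y^q-y=cx$ of $E$, which is \'etale over $\Ab$.

Put $\cQ=\Hom_{\Fq}(W,\Kb)$. We let $A$ act by $(a\lambda)(c)=\lambda(c*E_a)$ and $\tau$ act by $\lambda\mapsto\lambda^{1/q}$. Both actions preserve
\begin{align*}
\Qint&=\{\lambda:\lambda(c)\in\sqrt{\fa_c}\text{ for all }c\in W\},\\
\Qsm&=\{\lambda:\|\lambda(c)\|<1\text{ for all }c\in W\}.
\end{align*}
For $M/L$ finite, let $\cQ(M)$, $\Qint(M)$ and $\Qsm(M)$ consist of those maps which commute with $\Aut(\Kb/M)$. We set
\[ \cC(M)=\cQ(M)/\big(\Qint(M)+\Qsm(M)\big). \]
This module does not change when $M$ is replaced by $M^{1/q^n}$.

\subsection{Statement of the main result} ${}$\par

We begin with one infinite place, that is, with $\BB=\CC$.

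\begin{theorem}\label{thm:one}
Let $A\subset R\subset\Kb$ be a ring which is not discrete in $\CC$, with closure $\widehat R$. Let $E$ be an Anderson $A$-module over $R$ and $u\in\CC^d$ a unit over $R$. The following are equivalent:
\begin{enumerate}
\item $u\in\widehat R^d$;
\item $u=\Log_E(v_0)+\partial_\theta^n\Log_E(v_1)$ for some $n\geq0$ and some $v_0,v_1\in R^d$ in the domain of convergence;
\item $u$ is split over $R$;
\item $u$ is a Stark unit over $R$.
\end{enumerate}
The rings $\Kb$ and $\Ab$ are dense in $\CC$, so over them all units have these properties.
\end{theorem}

Together with \eqref{eq:GND}, this gives the following.

\begin{corollary}
In the setting of \cite[Theorem 3.5]{GND}, and with no convergence hypothesis, $\delta_0(\mathbf f^\top-\Upsilon_{r+1}^\top)$ is a Stark unit and is split over $\Kb$. If $E'$ and $\mathbf v_\cM$ are defined over $\Ab$, both assertions hold over $\Ab$.
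\end{corollary}

Our main theorem treats all infinite places together.

\begin{theorem}\label{thm:main}
Let $E$ be an Anderson $A$-module over $O_L$. Then $W(E)$ is finite. There is a constant $\kappa=\kappa(E)$ such that \textup{(a)} and \textup{(b)} hold for every finite extension $M/L$ and every $n$ with $q^n\geq\kappa\mu(M)$.
\begin{enumerate}
\item[(a)] For $u\in U(E/O_M)$, conditions \textup{(i)--(iv)} of Theorem \ref{thm:intromain} are equivalent.
\item[(b)] The module $\cC(M)$ is finite. For $O=O_M^{1/q^n}$ there is an exact sequence of $A$-modules
\[ 0\to U_\St(E/O)\to U(E/O)\to\cC(M)\xrightarrow{\tau-1}\cC(M)\to H(E/O)\to0. \]
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] An element $a\in A$ annihilates $W(E)$ if and only if $\partial_au$ satisfies \textup{(i)} for every finite $M/L$ and every $u\in U(E/O_M)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:one}} ${}$\par

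We prove a statement which also applies to $\BB=M_\infty$.

\begin{proposition}\label{prop:approx}
Let $R$ and $\BB$ be as in Definition \ref{def:units}, and suppose that the closure $\widehat R$ of $R$ in $\BB$ contains $K$. Then conditions \textup{(1)--(4)} of Theorem \ref{thm:one} are equivalent for every unit $u\in\BB^d$ over $R$.
\end{proposition}

\begin{proof}
We know that (2)$\Rightarrow$(3)$\Rightarrow$(4). The coefficients of $\Log_E$ have entries in $KR\subset\widehat R$, so (4)$\Rightarrow$(1).

Assume (1), and choose $n$ with $|\partial_\theta^{-n}u|_\BB\leq\epsilon$. Then $v=\Exp_E(\partial_\theta^{-n}u)$ lies in $\widehat R^d$. If $v_1\in R^d$ is close enough to $v$, then both $v_1$ and
\[ u_0=u-\partial_\theta^n\Log_E(v_1)=\partial_\theta^n\Log_E(v-v_1) \]
have norm at most $\epsilon$. The point $v_0=\Exp_E(u_0)=\Exp_E(u)-E_{\theta^n}(v_1)$ lies in $R^d$, and $u_0=\Log_E(v_0)$. This is (2).
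\end{proof}

Now let $R$ be non-discrete in $\CC$, and take $\varpi\in R$ with $0<|\varpi|<1$. The element $\theta^{-1}$ is algebraic over the complete field $\Fq((\varpi))$ and has absolute value less than $1$. It is therefore integral over $\Fq[[\varpi]]$, and so $\theta^{-1}\in\Fq[[\varpi]][\theta]\subset\widehat R$. Hence $\widehat R$ contains $\Fq((\theta^{-1}))A\supset K$, and the proposition applies.

Finally, $X^2-\theta X+1$ has a root of absolute value less than $1$. So $\Ab$ is not discrete, and its closure contains $K\Ab=\Kb$. This proves Theorem \ref{thm:one}. \qed

\begin{remark}
By strong approximation, Proposition \ref{prop:approx} applies in $M_\infty$ to the ring of elements of $M$ which are integral at all finite places except a given one. Thus the obstruction of Theorem \ref{thm:main} disappears once denominators are allowed at a single prime.
\end{remark}

\subsection{Proof of the main theorem: Part (b)} ${}$\par

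From now on convergence refers to the norm $\|\cdot\|$. For $O_L\subset R\subset\Kb$, let $\cS(R)$ be the group of Stark polynomials in $\cN(R)$. Note that $\cS(R)=\cS(\Kb)\cap\cN(R)$.

\medskip\noindent{\bf Step 1.} For $M/L$ finite we consider
\[ \cH(M)=\cN(M)/\big(\cN(O_M)+\cS(M)\big), \]
on which $A$ acts on the left through $E$, and $\tau$ acts on the right. This module plays the role of the deformed class module. The next lemma is known in that language (see \cite[\S2]{ATR17}, \cite[\S2.2]{ANT17} and \cite[\S2.1]{CGL26}); we prove it in the form we need.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item There is an exact sequence of $A$-modules, compatible with extensions of $M$:
\[ 0\to U_\St(E/O_M)\to U(E/O_M)\xrightarrow{\ob}\cH(M)\xrightarrow{\tau-1}\cH(M)\to H(E/O_M)\to0. \]
\item The module $\cH(M)$ is finite.
\item There is a matrix $F\in\Mat_d(O_L)[\tau]$ with constant term $I_d$ whose columns are Stark polynomials.
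\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u\in U(E/O_M)$ and $Z=\Exp_E(u)$. Proposition \ref{prop:approx} with $R=M$ gives $f\in\cS(M)$ with $\ell(f)=u$. Since $f(1)=Z$, we can write
\begin{equation}\label{eq:ob}
f=Z+y\cdot(\tau-1),\qquad y\in\cN(M).
\end{equation}
We define $\ob(u)$ to be the class $[y]$.

This does not depend on $f$. Indeed, suppose that $\ell(f)=0$, so that $Z=0$. If $\Log_Ef=\sum x_k\tau^k$, then $\Log_Ey=\sum_k(\sum_{j>k}x_j)\tau^k$ lies in $T$, and $y\in\cS(M)$. The map $\ob$ is $A$-linear because the polynomial $E_aZ$ is integral.

If $u$ is a Stark unit over $O_M$, we may take $f$ integral, and then $y$ is integral. Conversely, let $y=b+s$ with $b\in\cN(O_M)$ and $s\in\cS(M)$. Then $f-s\cdot(\tau-1)=Z+b\cdot(\tau-1)$ lies in $\cS(O_M)$, and $\ell$ maps it to $u$.

By \eqref{eq:ob}, $\tau-1$ kills $\ob(u)$. Conversely, let $y\cdot(\tau-1)=f-b$ with $f\in\cS(M)$ and $b\in\cN(O_M)$. Then $f(1)=b(1)$ is integral, so $\ell(f)$ is a unit, and $\ob(\ell(f))=[y]$.

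Evaluation at $1$ identifies $\cN(M)/\cN(M)(\tau-1)$ with $M^d$. By Proposition \ref{prop:approx} it maps $\cS(M)$ onto $M^d\cap\Exp_E(M_\infty^d)$. Since $M^d$ is dense and $\Exp_E(M_\infty^d)$ is open in $M_\infty^d$, the cokernel of $\tau-1$ is $H(E/O_M)$.

(2) The group $M/(O_M+\{x\in M:\|x\|\leq\epsilon\})$ is finite, so $\cH(M)$ is finitely generated over $\Fq[\tau]$. For $v\in M^d$ and large $k$, the product $E_{\theta^k}\partial_\theta^{-k}v$ is a Stark polynomial with constant term $v$. Hence $\tau$ is surjective on $\cH(M)$. It follows that $\cH(M)$ is finite and that $\tau$ is bijective on it.

(3) Take a Stark polynomial $\mathbf e_i+y\tau\in\cS(L)$. Then $\tau$ kills $[y]$, so $y=b+s$ with $b\in\cN(O_L)$ and $s\in\cS(L)$. We take $\mathbf e_i+b\tau$ as the $i$th column of $F$.
\end{proof}

\medskip\noindent{\bf Step 2.} We establish two properties of Stark polynomials. The first is a form of overconvergence, a phenomenon also studied in \cite{CGL26}.

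\begin{lemma}\label{lem:over}
Let $f\in\cS(\Kb)$.
\begin{enumerate}
\item There is $\rho>1$ such that $fr\in\cS(\Kb)$ for all $r\in\Kb[\tau]$ with $\|r\|\leq\rho$.
\item If $c\in\Mat_{1\times d}(\Kb)$ and $c*E_a=0$ for some $a\neq0$, then $\|c*f\|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say $f\in\cS(M)$, and let $a\neq0$ and $\eta>0$. For large $k$, the series $g'=\Exp_E\partial_{a\theta^k}^{-1}\Log_Ef$ lies in $T$ and has norm at most $\eta$. It satisfies $f=E_{a\theta^k}g'$. Since $\cN(M)$ is dense in $T$, we can approximate $g'$ and obtain
\[ f=E_{a\theta^k}\,g+h,\qquad g,h\in\cN(M),\quad\|g\|,\|h\|\leq\eta. \]

For (1), take $a=1$ and $\eta=\epsilon$. Let $m$ bound the degrees of $g$ and $h$, and let $\rho^{q^m}=2$. Then $gr$ and $hr$ have norm at most $2\epsilon$. So they are Stark polynomials, and so is $fr$.

For (2), take $\eta$ with $\eta\|c\|<1$. Then $c*f=c*h=\sum_j(ch_j)^{1/q^j}$ has norm less than $1$.
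\end{proof}

\medskip\noindent{\bf Step 3.} Define $\pi:\cN(\Kb)\to\cQ$ by $\pi(f)(c)=c*f$. This map is $\Kb$-linear and commutes with $A$ and $\tau$. Let $\cN^\sharp$ be the right $\Kb[\tau]$-submodule generated by $\cS(O_L)$.

\begin{proposition}\label{prop:W}
The module $W$ is finite, $\pi$ is surjective, and $\cS(\Ab)\subset\ker\pi=\cN^\sharp$.
\end{proposition}

\begin{proof}
Because of the matrix $F$, Lemma \ref{lem:dual}(2) applies to $\cN^\sharp$. So $V=\{c:c*\cS(O_L)=0\}$ is finite, and $\cN^\sharp=\{f:V*f=0\}$. We show that $V=W$.

The space $V$ is stable under $A$ because $\cS(O_L)$ is. Being finite, it is a torsion module. For $c\in V$, the equation $c*F=0$ reads $c=-\sum_{j\geq1}(cF_j)^{(-j)}$. At a finite place $v$ this gives $|c|_v\leq\sup_{j\geq1}|c|_v^{1/q^j}$, whence $|c|_v\leq1$. Thus $V\subset W$.

Conversely, let $c\in W$ and $f\in\cS(\Ab)$. Then $c*f$ lies in $\Ab$ and has norm less than $1$ by Lemma \ref{lem:over}(2). It vanishes by \eqref{eq:product}. So $W=V$ and $\cS(\Ab)\subset\ker\pi$. Surjectivity follows from Lemma \ref{lem:dual}(1).
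\end{proof}

\begin{proposition}\label{prop:kill}
There is a constant $\kappa=\kappa(E)$ such that the following hold for every finite $M/L$.
\begin{enumerate}
\item If $q^n\geq\kappa\mu(M)$ and $M'=M^{1/q^n}$, then $\cN^\sharp\cap\cN(M')\subset\cN(O_{M'})+\cS(M')$.
\item Each $y\in\cN^\sharp\cap\cN(M)$ lies in $\cN(O_{M'})+\cS(M')$ for some finite separable extension $M'/M$ which is unramified at all finite places.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a $d\times m$ matrix $G$ whose columns lie in $\cS(O_L)$, include those of $F$, and generate $\cN^\sharp$. Let $\rho>1$ satisfy Lemma \ref{lem:over}(1) for all these columns.

Since $L^\perf[\tau]$ is Euclidean, the submodule $G\,L^\perf[\tau]^m$ of $\cN(L^\perf)$ is free of rank at most $d$. Let the columns of $\psi=GX$ be a basis, where $X$ is a matrix over $L^\perf[\tau]$. The constant terms of this submodule span $(L^\perf)^d$. So $\psi$ is a square matrix with invertible constant term. Choose $n_0$ such that $X$ is defined over $L^{1/q^{n_0}}$.

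Let $M''$ be a field containing $L^{1/q^{n_0}}$, and let $y\in\cN^\sharp\cap\cN(M'')$. Then $y=\psi x'$ with $x'\in\cN(\Kb)$. Computing $x'=\psi^{-1}y$ in power series shows that $x'\in\cN(M'')$. Therefore
\begin{equation}\label{eq:Gx}
y=Gx\qquad\text{with }x=Xx'\in M''[\tau]^m.
\end{equation}
We fix $\kappa\geq q^{n_0}$ with $|\theta|^{1/\kappa}\leq\rho$.

For (1), we have $n\geq n_0$, so \eqref{eq:Gx} holds with $M''=M'$. Lemma \ref{lem:RR}(1), applied to the coefficients of $x$, gives $b\in O_{M'}[\tau]^m$ with $\|x-b\|\leq\rho$. For (2), we use \eqref{eq:Gx} with $M''=M^\perf$. Lemma \ref{lem:RR}(3) then gives such a $b$ over an extension $M'$ of the required kind. In both cases $Gb\in\cN(O_{M'})$, and $y-Gb=G(x-b)$ lies in $\cN(M')\cap\cS(\Kb)=\cS(M')$.
\end{proof}

\medskip\noindent{\bf Step 4.} We compute the images under $\pi$ of the three groups which define $\cH(M)$.

\begin{proposition}\label{prop:images}
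For every finite $M/L$ we have
\[ \pi(\cN(M))=\cQ(M),\qquad\pi(\cN(O_M))=\Qint(M),\qquad\pi(\cS(M))=\Qsm(M). \]
\end{proposition}

\begin{proof}
The inclusions from left to right follow from the definition of $*$ and from Lemma \ref{lem:over}(2). For the converse we make two observations.

First, let $R$ be $M$ or $O_M$. The $R$-module $I=\pi(\cN(R))$ is stable under $q$th roots. If $y\in\cN(R)$ has constant term $y_0$, then $y-Fy_0=y'\tau$ with $y'\in\cN(R)$. As $\pi(Fy_0)=0$, we get $\pi(y)^q=\pi(y')$. So $I$ is also stable under $q$th powers, and it is therefore an $R^\perf$-module. It contains all $\pi(\mathbf e_i\tau^j)$, whence
\begin{equation}\label{eq:perf}
\pi(\cN(R))=\pi(\cN(R^\perf)).
\end{equation}

Second, let $\lambda_1,\dots,\lambda_e$ be an $M$-basis of the space of maps in $\cQ(M)$ with values in $M^\sep$. By Galois descent it is a basis of $\cQ$ over $\Kb$, and a basis of $\cQ(M)$ over $M^\perf$.

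\emph{The first equality.} The $M^\perf$-subspace $\pi(\cN(M^\perf))$ of $\cQ(M)$ spans $\cQ$ over $\Kb$. So it equals $\cQ(M)$, and we apply \eqref{eq:perf}.

\emph{The second equality.} We first show that $\Qint\subset\pi(\cN(\Ab))$. Let $\lambda\in\Qint$. It suffices to prove that $\lambda\in\pi(\cN(\Ab_{\mathfrak m}))$ for each maximal ideal $\mathfrak m$ of $\Ab$, since these modules are the localizations of $\pi(\cN(\Ab))$. Here $\Ab_{\mathfrak m}$ is a valuation ring of rank one with residue field $k=\overline{\mathbb F}_q$.

If $c\equiv0\bmod\mathfrak m$, then $\lambda(c)\in\mathfrak m$. So the reduction of $\lambda$ factors through the image of $W$ in $\Mat_{1\times d}(k)$. By Lemma \ref{lem:dual}(1) over $k$, there is $f\in\cN(\Ab)$ such that $\lambda'=\lambda-\pi(f)$ has values in $\mathfrak m$. Then $\lambda'^{\,q^j}$ tends to $0$ for the valuation of $\mathfrak m$. The $\Ab_{\mathfrak m}$-module $\pi(\cN(\Ab_{\mathfrak m}))$ contains a basis of $\cQ$, so it contains $\lambda'^{\,q^j}$ for large $j$. Being stable under $q$th roots, it contains $\lambda'$, and hence $\lambda$.

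Now put $O=O_M^\perf$ and $I=\pi(\cN(O))$. We have just seen that $I\Ab=\Qint$. The ring $\Ab$ is faithfully flat over $O$, since it is a torsion-free integral extension of a Pr\"ufer domain. Also $\cQ(M)\otimes_O\Ab=\cQ$. Hence $\cQ(M)/I$ injects into $\cQ/\Qint$, which means that $I=\Qint(M)$. We conclude by \eqref{eq:perf}.

\emph{The third equality.} Choose $y_i\in\cN(M)$ with $\pi(y_i)=\lambda_i$, and let $\lambda\in\Qsm(M)$. For large $j$ the map $\lambda^{q^j}$ has values in $M^\sep$, so $\lambda^{q^j}=\sum_i\lambda_ix_{ij}$ with $x_{ij}\in M$. Each $x_{ij}$ is a linear combination of the values $\lambda(c)^{q^j}$, with coefficients in $\Kb$ independent of $j$. Thus $\|x_{ij}\|\to0$. For large $j$ the polynomial $s=\sum_iy_ix_{ij}$ has norm at most $\epsilon$. Then $s\tau^j\in\cS(M)$ and $\pi(s\tau^j)=\lambda$.
\end{proof}

\medskip\noindent{\bf Step 5.} By Propositions \ref{prop:W} and \ref{prop:images}, for every finite $M/L$ we have an exact sequence
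\begin{equation}\label{eq:HC}
\cN^\sharp\cap\cN(M)\longrightarrow\cH(M)\xrightarrow{\ \pi\ }\cC(M)\longrightarrow0.
\end{equation}
In particular $\cC(M)$ is finite. Apply \eqref{eq:HC} to $M'=M^{1/q^n}$, where $q^n\geq\kappa\mu(M)$. The first arrow is then zero by Proposition \ref{prop:kill}(1). Hence $\cH(M')\simeq\cC(M')=\cC(M)$, compatibly with $A$ and $\tau$. Part (b) now follows from Lemma \ref{lem:H}(1). \qed

\subsection{Proof of the main theorem: Parts (a) and (c)} ${}$\par

Each of (ii) and (iii) implies (i). Assume (i), and write $u=\ell(f)$ with $f\in\cS(\Ab)$. For $c\in W$ we have $c*f=0$ by Proposition \ref{prop:W}. By \eqref{eq:division}, the series
\[ h=e_c\Log_Ef=(\tau-1)^{-1}cf \]
is a polynomial. Its coefficients lie in $\fa_c$, and \eqref{eq:compose} gives $e_c(u)=h(1)$. This proves (iv).

Assume (iv), and let $f$, $Z$, $y$ be as in \eqref{eq:ob}. We claim that
\begin{equation}\label{eq:claim}
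\pi(\ob(u))=0\quad\text{in }\cC(M).
\end{equation}
Fix $c\in W$, and write $cy=\beta+(\tau-1)h'$ with $\beta=c*y$. Since $\beta\tau=\beta^{1/q}+(\tau-1)\beta^{1/q}$, we find
\[ cf=\alpha+(\tau-1)h,\qquad\alpha=cZ+\beta^{1/q}-\beta,\quad h=\beta^{1/q}+h'\cdot(\tau-1). \]
Here $\alpha=c*f$, so $\|\alpha\|<1$ by Lemma \ref{lem:over}(2). Evaluating $e_c\Log_Ef=h+(\tau-1)^{-1}\alpha$ at $1$ gives
\[ e_c(u)=\beta^{1/q}-\sum_{j\geq0}\alpha^{q^j},\qquad\text{hence}\qquad\|c*y-e_c(u)^q\|<1. \]
By (iv), the map $c\mapsto e_c(u)^q$ belongs to $\Qint$. Thus $\pi(y)\in\Qint+\Qsm$. This sum is direct by \eqref{eq:product}, and both summands are stable under $\Aut(\Kb/M)$. So both components of $\pi(y)$ lie in $\cQ(M)$, which proves \eqref{eq:claim}.

By \eqref{eq:HC}, the class $\ob(u)$ is represented by an element of $\cN^\sharp\cap\cN(M)$. By Proposition \ref{prop:kill}, it vanishes over $M^{1/q^n}$, and also over a separable extension which is unramified at all finite places. Lemma \ref{lem:H}(1) gives (iii) and (ii). This proves Part (a).

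If $a\neq0$ annihilates $W$, then \eqref{eq:ec} shows that $\partial_au$ satisfies (iv) for every unit $u$. Suppose instead that $c*E_a\neq0$ for some $c\in W$. Choose $M$ with at least two infinite places and containing the entries of all elements of $W$. Choose an $\Fq$-linear form $\chi:W\to\Fq$ with $\chi(c*E_a)=1$. Finally choose $x\in M$ with $|x-1|_{w_1}<1$ at one infinite place $w_1$ and $|x|_w<1$ at the others.

Then $\lambda=x\chi$ lies in $\cQ(M)$, and $\lambda^{1/q}-\lambda\in\Qsm(M)$. By Part (b), there is a unit $u$ over some $O_M^{1/q^n}$ with $\pi(\ob(u))=[\lambda]$. Suppose that $\partial_au$ satisfies (i). Then $[a\lambda]=0$ by \eqref{eq:claim}. Since $(a\lambda)(c)=x$, there is $b\in\Ab$ with $\|x-b\|<1$. Then $\|b^q-b\|<1$, so $b\in\Fq$ by \eqref{eq:product}. But the place $w_1$ forces $b=1$, and the other places force $b=0$. This contradiction proves Part (c). \qed

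\section{Application to split-logarithmic identities}

In the rest of the paper $A=\Fq[\theta]$, and we work at all infinite places together.

\subsection{A splitting criterion} ${}$\par

The following lemma is modelled on the two-term complex used by Taelman for the Carlitz module in \cite{Tae11}.

\begin{lemma}\label{lem:digits}
Let $E$ be defined over $O_M$. Let $B\subset D$ be open subgroups of $M_\infty^d$ such that $\Log_E$ converges on $D$, $M_\infty^d=O_M^d+B$, and $E_{\theta,k}b^{(k)}\in D$ for all $b\in B$ and $k\geq0$. Then every $u\in U(E/O_M)$ is a finite sum $\sum_j\partial_\theta^j\Log_E(v_j)$ with $v_j\in O_M^d\cap D$.
\end{lemma}

\begin{proof}
For $b\in B$, apply \eqref{eq:ell} to the polynomial $E_\theta b=\sum_kE_{\theta,k}b^{(k)}\tau^k$. This gives $\Log_E(E_\theta(b))=\partial_\theta\Log_E(b)$.

Put $u_j=\partial_\theta^{-j}u$. Choose $m\geq1$ such that $\|u_m\|\leq\epsilon$ and $b_m=\Exp_E(u_m)\in B$. Put $b_0=0$, and for $0<j<m$ choose $b_j\in B$ congruent to $\Exp_E(u_j)$ modulo $O_M^d$. Then $v_j=E_\theta(b_{j+1})-b_j$ lies in $O_M^d\cap D$, and
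\[ \sum_{j=0}^{m-1}\partial_\theta^j\Log_E(v_j)=\partial_\theta^m\Log_E(b_m)=u.\qedhere \]
\end{proof}

\subsection{The $t$-modules attached to multiple zeta values} ${}$\par

Recall that $C^{\otimes s}_\theta$ maps $(x_1,\dots,x_s)^\top$ to $(\theta x_1+x_2,\dots,\theta x_{s-1}+x_s,\theta x_s+x_1^q)^\top$. By \cite[Proposition 2.4.3]{AT90}, its logarithm converges on
\[ D_s=\{x:\ |x_j|<|\theta|^{j+s/(q-1)}\text{ for }1\leq j\leq s\}. \]
Over $M_\infty$ we impose these inequalities at every infinite place.

\begin{theorem}\label{thm:tri}
Let $E$ be a $t$-module over $O_L$ such that $E_\theta$ is block upper triangular, with diagonal blocks $C_\theta^{\otimes d_1},\dots,C_\theta^{\otimes d_k}$.
\begin{enumerate}
\item We have $W(E)=0$.
\item Suppose that $\Log_E$ converges on $D_{d_1}\times\dots\times D_{d_k}$ for every $K$-embedding of $L$ in $\CC$. If $M/L$ is finite and $q^n>(q-1)\mu(M)$, then every unit over $O_M^{1/q^n}$ is split over that ring. If $L=K$, the same holds over $A$.
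\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $C^{\otimes s}$ the vectors $\mathbf e_i$ are integral Stark polynomials. So $W(C^{\otimes s})=0$ by Proposition \ref{prop:W}. The first nonzero block of a nonzero element of $W(E)$ would lie in some $W(C^{\otimes d_i})$.

(2) Put $\rho=|\theta|^{\mu(M)/q^n}$, or $\rho=1$ in the case of the ring $A$. Then $\rho<|\theta|^{1/(q-1)}$. For $C^{\otimes s}$, let $B$ be the closed ball of radius $\rho$ and let $D=D_s$. The hypotheses of Lemma \ref{lem:digits} follow from Lemma \ref{lem:RR}(1), or from $K_\infty=A+\{|x|\leq1\}$, together with
\[ |\theta|\rho<|\theta|^{1+s/(q-1)},\qquad\rho^q<|\theta|^{s+s/(q-1)}. \]

We now argue by induction on $k$. The last block of a unit $u$ of $E$ is a unit of $C^{\otimes d_k}$. So it equals $\sum_j\partial_\theta^j\Log_{C^{\otimes d_k}}(v_j)$ with integral $v_j\in D_{d_k}$. Extend $v_j$ by zeros to a point $\hat v_j$ of $E$. Then $u-\sum_j\partial_\theta^j\Log_E(\hat v_j)$ is a unit whose last block vanishes. It is thus a unit of the submodule formed by the first $k-1$ blocks, which satisfies the same hypotheses.
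\end{proof}

\begin{corollary}\label{cor:MZV}
Both parts of Theorem \ref{thm:tri} apply, with $L=K$, to the Anderson--Thakur $t$-module $E'$ and to the star $t$-module $E'^*$ attached in \cite[\S4.8 and \S5]{GND} to a tuple $(s_1,\dots,s_k)$.
\end{corollary}

\begin{proof}
These modules are defined over $A$ by \cite[Theorem 5.3.4]{CPY19} and \cite[Proposition 5.4]{GND}. By construction they are block upper triangular, with $d_i=s_i+\dots+s_k$. Their logarithms converge on $D_{d_1}\times\dots\times D_{d_k}$; see the proof of \cite[Theorem 5.5]{GND}, which rests on the estimates of \cite{CGM21}.
\end{proof}

\subsection{Drinfeld modules} ${}$\par

Let $\phi_\theta=\theta+\alpha_1\tau+\dots+\alpha_s\tau^s$ be defined over $O_L$, with $s\geq1$ and $\alpha_s\neq0$. For an infinite place $w$ of a finite extension $M/L$ put
\[ r_w=\min_{\alpha_i\neq0}|\theta/\alpha_i|_w^{1/(q^i-1)}. \]
Then $\prod_wr_w^{[M_w:K_\infty]}=\gamma(\phi)^{[M:L]}$. The next lemma is essentially the known formula for the radius of convergence of $\Log_\phi$ (see \cite{EP13}).

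\begin{lemma}\label{lem:radius}
The series $\Exp_\phi$ and $\Log_\phi$ are inverse isometries of the disc $|x|_w<|\theta|r_w$. Conversely, if $v\in M$ and $\Log_\phi(v)$ converges in $M_\infty$, then $|v|_w<|\theta|r_w$ for all $w$.
\end{lemma}

\begin{proof}
Put $\rho=|\theta|r_w$, so that $|\alpha_i|_w\rho^{q^i}\leq|\theta|^{q^i}\rho$. The recursion $Q_n(\theta^{q^n}-\theta)=\sum_{1\leq i\leq n}\alpha_iQ_{n-i}^{q^i}$ gives $|Q_n|_w\rho^{q^n}\leq\rho$ by induction. The relations $\sum_{i+j=n}P_iQ_j^{q^i}=0$, $n\geq1$, give the same bound for $P_n$. The first assertion follows.

The equation $c*\phi_\theta=0$ is equivalent to $(\theta c)^{q^s}+\sum_i(\alpha_ic)^{q^{s-i}}=0$. By the Newton polygon, its largest root at a place above $w$ has absolute value $\rho^{-1}$. Now apply Lemma \ref{lem:over}(2) to the constant Stark polynomial $v$.
\end{proof}

\begin{theorem}\label{thm:Dr}
\begin{enumerate}
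\item Suppose that $\gamma(\phi)>1$. For every finite $M/L$ and all large $n$, every unit over $O_M^{1/q^n}$ is split over that ring.
\item Suppose that $\gamma(\phi)\leq1$. There are a finite extension $M/L$ and $u\in U(\phi/O_M)$ such that $au$ is not split over $O_{M'}$ for any nonzero $a\in A$ and any finite $M'/M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma \ref{lem:digits} to $B=\{x:|x|_w<r_w\text{ for all }w\}$ and $D=\theta B$. Its hypotheses hold by Lemmas \ref{lem:RR}(2) and \ref{lem:radius} and by the definition of $r_w$.

(2) Let $M$ contain the roots of $\phi_\theta$ and have at least two infinite places, and let $w_1$ be one of them. By the Newton polygon there is a root $\xi$ with $|\xi|_{w_1}=r_{w_1}$. Let $u\in M_\infty$ have component $\theta\Log_\phi(\xi)$ at $w_1$ and $0$ elsewhere. Then $\Exp_\phi(u)=0$, so $u$ is a unit.

Suppose that $au$ is split over $O_{M'}$. By $\Fq$-linearity we can write $au=\sum_{j=0}^m\theta^j\Log_\phi(v_j)$ with $v_j\in O_{M'}$ and $v_m\neq0$. Let $w$ be an infinite place of $M'$. Lemma \ref{lem:radius} gives $|\Log_\phi(v_j)|_w=|v_j|_w<|\theta|r_w$, and so
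\[ |\Log_\phi(v_m)-\theta^{-m}au|_w<r_w. \]
If $w\nmid w_1$, this says that $|v_m|_w<r_w$. If $w\mid w_1$, then $|\theta^{-m}au|_w$ is less than $|\theta|r_w$ and lies in $r_w|\theta|^{\mathbb Z}$. It is therefore at most $r_w$, and $|v_m|_w\leq r_w$. The product formula now gives the contradiction
\[ 1\leq\prod_{w\mid\infty}|v_m|_w^{[M'_w:K_\infty]}<\gamma(\phi)^{[M':L]}\leq1.\qedhere \]
\end{proof}

By Lemma \ref{lem:H}, some nonzero multiple of the unit in (2) is a Stark unit. So Stark units and split vectors differ over rings of integers, even after finite extensions. For $L=K$, the condition $\gamma(\phi)>1$ says that all $\alpha_i$ lie in $\Fq$.

\section{Examples and relation with the work of Gazda}\label{sec:examples}

\subsection{Units which never become Stark units} ${}$\par

\begin{example}
Let $\phi_\theta=\theta-\theta^{2q-1}\tau$ and $c=\theta$. Then $c\phi_\theta=(\tau-1)(-\theta^2)$, so $c\in W(\phi)$. By \eqref{eq:ec}, $e_c(\theta x)=-\theta^2\Exp_\phi(x)$.

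The point $\theta^{-2}$ is killed by $\phi_\theta$ and lies in the disc $|x|<|\theta|^{-1}$ of Lemma \ref{lem:radius}. So the period $\omega=\theta\Log_\phi(\theta^{-2})\in K_\infty$ is a unit over $A$. We have $e_c(\omega)=-1\notin\theta\Ab$. Hence $\omega$ lies in $U_\St(\phi/O_M)$ for no finite $M/K$. The case $M=K$ shows that a unit with coordinates in $K_\infty$ need not be a Stark unit over the discrete ring $A$.
\end{example}

\begin{example}
The obstruction is not caused by bad reduction. The Drinfeld module
\[ \phi_\theta=(\tau-1)(\tau-\theta)=\theta-(1+\theta^q)\tau+\tau^2 \]
has good reduction everywhere, and $1\in W(\phi)$. By Theorem \ref{thm:main}(c), it has a unit over some $O_M$ which never becomes a Stark unit.
\end{example}

\subsection{The role of the genus} ${}$\par

Gazda \cite[Corollary 1.3]{Gaz26} assumes an inequality between the genus of the field and its ramification indices at infinity. Taking $q$th roots multiplies these indices by $q$ and preserves the genus. So, modulo periods and for large $n$, the case $k=1$ of Theorem \ref{thm:tri}(2) also follows from his result. The next proposition shows that a condition of this kind is necessary. Since $W(C)=0$, it also shows that the bound $q^n\geq\kappa\mu(M)$ in Theorem \ref{thm:main}(b) is optimal up to the value of $\kappa$.

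\begin{proposition}
For every $n\geq0$ there is an extension $M/K$ of degree $2(q-1)$ with $\mu(M)\leq3q^n$ such that, for $O=O_M^{1/q^n}$,
\[ H(C/O)\neq0\qquad\text{and}\qquad U_\St(C/O)\neq U(C/O). \]
\end{proposition}

\begin{proof}
Put $N=2q^{n+1}+1$, and choose $\lambda,\eta,h\in\Kb$ with
\[ \lambda^{q-1}=-\theta,\qquad\eta^{q^n}=\lambda,\qquad(h-1)^2=\eta^Nh. \]
Let $M'=\Fq(\eta,h)$ and $M=M'^{\,q^n}$. The extension $M'/\Fq(h)$ is tame of degree $N$. It is totally ramified at $h=0,1,\infty$ and unramified elsewhere. So $M'$ and $M$ have constant field $\Fq$ and genus $(N-1)/2=q^{n+1}$. Also $[M:\Fq(\lambda)]=[M':\Fq(\eta)]=2$. Hence $[M:K]=2(q-1)$ and $\mu(M)=1+q^{n+1}/(q-1)\leq3q^n$.

The element $h$ is invertible in $O=O_{M'}$. The element $b=(h-1)/\lambda^q$ lies in $O$, because $b^2=\eta h$. Thus the nonzero differential $\omega=\lambda^{-q}\,dh/h=db/h$ is regular at all finite places. Taking traces from the residue fields to $\Fq$, we obtain a nonzero linear form
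\[ \Lambda:M'_\infty\to\Fq,\qquad\Lambda(x)=\sum_{w\mid\infty}\Tr\Res_w(x\omega), \]
which vanishes on $O$ by the residue theorem.

We have $C_\theta(\lambda y)=\lambda^q(y^q-y)$. Since the Cartier operator fixes $dh/h$, we also have $\Res_w(y^q\,dh/h)=\Res_w(y\,dh/h)^q$. So $\Lambda$ vanishes on $C_\theta(M'_\infty)$, which contains $\Exp_C(M'_\infty)$. Therefore $H(C/O)\neq0$. By Lemma \ref{lem:H}, $\tau-1$ is not surjective on the finite module $\cH(M')$. It is then not injective, and $U_\St(C/O)\neq U(C/O)$.
\end{proof}

\end{document}
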